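# Two branches and an ultrafilter: a short proof that S5 is the logic of Baire algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezhanishvili and Fernández-Duque proved that S5, with continuum many variables, is sound and strongly complete for the algebra of subsets of $X$ modulo meager sets. Here $X$ is a crowded space that is either completely metrizable of size continuum, or second-countable locally compact Hausdorff. We give a short, self-contained proof that works for every nonempty crowded completely metrizable space. It covers both cases at once and removes the cardinality hypothesis.

## 1. The theorem

A space is *crowded* if it has no isolated points. For $A\subseteq X$, let $[A]$ be the class of $A$ modulo meager sets. The *Baire algebra* $\mathbf{Baire}(X)$ is the Boolean algebra of these classes, with the operator
$$\mathbf c\,a=\text{the least class of a closed set lying above }a .$$
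Lemma 3 shows that this operator exists. A set is *nowhere meager* if its intersection with every nonempty open set is non-meager. We write $\mathfrak c=|\mathbb R|$.

Formulas are built from variables by $\neg,\wedge,\Diamond$, and $\Box$ abbreviates $\neg\Diamond\neg$. The logic S5 is generated by the tautologies and the axioms
$$\neg\Diamond\bot,\quad p\to\Diamond p,\quad \Diamond(p\vee q)\to\Diamond p\vee\Diamond q,\quad \Diamond\Diamond p\to\Diamond p,\quad \Diamond p\to\Box\Diamond p,$$
under modus ponens, substitution, and the rule "from $\varphi\to\psi$ infer $\Diamond\varphi\to\Diamond\psi$". We write $\Gamma\vdash\varphi$ if S5 proves $\Box\bigwedge\Delta\to\varphi$ for some finite $\Delta\subseteq\Gamma$.

A *valuation* is a map $\psi\mapsto\|\psi\|$ from formulas to $\mathbf{Baire}(X)$ that turns $\neg,\wedge,\Diamond$ into complement, meet and $\mathbf c$. We write $\Gamma\models\varphi$ for global consequence: every valuation giving value $1$ to all of $\Gamma$ gives value $1$ to $\varphi$.

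**Theorem 1.** *Let $X$ be a nonempty crowded completely metrizable space, and let the language have at most $\mathfrak c$ variables. Then $\Gamma\vdash\varphi$ if and only if $\Gamma\models\varphi$.*

### What was known

The best previous result I know is the main theorem of Bezhanishvili and Fernández-Duque [1, Corollary 5.11]. It has the same conclusion for nonempty crowded $X$ that is either

- completely metrizable and of cardinality $\mathfrak c$, or
- second-countable, locally compact and Hausdorff.

Theorem 1 contains both cases. A second-countable locally compact Hausdorff space is open in its one-point compactification, which is compact metrizable, so the space is completely metrizable [4, Theorem 5.3].

The abstract of [1] and some other statements there, including Corollary 6.10, omit "second-countable". That hypothesis is present in the main theorem and in the partition theorem on which these statements rest [1, Theorem 4.15], and the proof uses it. Neither that proof nor this one covers non-metrizable locally compact spaces.

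The proof in [1], the only one I know, has three parts.

1. The operator $\mathbf c$ is obtained from a cited theorem on the completeness of the algebra of Borel sets modulo meager sets.
2. The space is split into $\mathfrak c$ nowhere meager sets by Bernstein's method. One constructs large compact sets avoiding a given somewhere meager set, counts the compact sets separately in the two cases, and applies the Disjoint Refinement Lemma [3, Lemma 7.5].
3. A theory of partial "Baire maps" embeds the algebra of a Kripke frame into $\mathbf{Baire}(X)$. The frame comes from Kripke completeness and the Löwenheim–Skolem theorems.

### What is new

The main simplification is in part 2. We define all the pieces by a single formula, using a tree of open sets and an ultrafilter on the positive integers. We verify the formula by growing two branches of the tree. There are no compact sets, no counting of subsets, no refinement lemma, no recursion of length $\mathfrak c$, and no case distinction. The cardinality hypothesis was needed only for the counting, so it disappears.

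Parts 1 and 3 are replaced by short direct arguments. In particular, we write the countermodel down explicitly, without Baire maps or Löwenheim–Skolem. The complete proof occupies Sections 2–4. Its only tools are Zorn's lemma and Cantor's intersection theorem. Section 5 recovers the companion results of [1], also without the cardinality hypothesis.

The ingredients have classical sources. The even/odd alternation in Lemma 2 adapts the usual proof that a free ultrafilter is non-meager in $2^\omega$; see Talagrand [8], and Kostana [5, §3] for a similar use. The argument in Lemma 3 is that of the Banach category theorem [6, Chapter 16]. The use of maximal consistent sets is standard [2, Chapter 4]. I claim no priority for the bare topological statement of Lemma 2.

## 2. The partition

**Lemma 2.** *A nonempty crowded complete metric space $X$ has a partition $(A_r)_{r\in\mathbb R}$ into nowhere meager sets.*

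*Proof.* **The tree.** Build a tree of nonempty open sets with root $X$ at level $0$. As the children of a node $U$ of level $n-1$, take an infinite maximal disjoint family of nonempty open sets that have diameter at most $1/n$ and closure inside $U$. Such a family exists: since $X$ is crowded, $U$ contains infinitely many disjoint small balls, and Zorn's lemma extends these to a maximal family. Label the children of each node by integers, using every integer at least once.

The nodes of each level are pairwise disjoint, and by maximality their union is dense. We need two facts.

- **(a)** The nodes of an infinite branch have a common point. This is Cantor's intersection theorem.
- **(b)** Every nonempty open set $V$ contains nodes of all sufficiently large levels. Indeed, if $B(z,2\varepsilon)\subseteq V$ and $1/n<\varepsilon$, then any level-$n$ node meeting $B(z,\varepsilon)$ lies in $V$.

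**The pieces.** Fix a free ultrafilter $\mathcal U$ on the positive integers, and put
$$S_r(x)=\{n\ge 1: x\text{ lies in a level-}n\text{ node labeled }\lfloor nr\rfloor\},$$
$$A_r=\{x\in X:S_r(x)\in\mathcal U\}.$$
If $r\ne s$, then $\lfloor nr\rfloor\ne\lfloor ns\rfloor$ for all large $n$, so $S_r(x)\cap S_s(x)$ is finite. Hence the sets $A_r$ are pairwise disjoint.

**Two branches.** Fix $r$, a nonempty open set $V$, and closed nowhere dense sets $N_0\subseteq N_1\subseteq\cdots$. We must find a point of $A_r\cap V$ outside $\bigcup_kN_k$.

Start two branches at a common node inside $V$, and extend them in rounds $k=0,1,2,\dots$. The first branch leads in even rounds and the second leads in odd rounds. In round $k$:

- The leader extends to a strictly deeper node disjoint from $N_k$. This is possible by (b), applied to its current node minus $N_k$.
- The other branch catches up to the same level, choosing at each new level $n$ a child labeled $\lfloor nr\rfloor$.

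By (a), the two branches determine points $x,y\in V$. Each branch leads infinitely often, so both points avoid every $N_k$. At every level $n$ after the start, at least one branch has label $\lfloor nr\rfloor$. Thus $S_r(x)\cup S_r(y)$ is cofinite, and one of these two sets belongs to $\mathcal U$. So $x$ or $y$ lies in $A_r$, as required.

Finally, add to $A_0$ all points that lie in no $A_r$. ∎

## 3. The closure operator

**Lemma 3.** *In any space $X$, the classes of closed sets form a Boolean subalgebra $\mathcal C$, and they are exactly the classes of open sets. Every class $a$ has a least element $\mathbf c\,a$ of $\mathcal C$ above it. If $A$ is nowhere meager, then $\mathbf c[A]=1$.*

*Proof.* The first assertion holds because open sets and closed sets have nowhere dense boundaries.

Given $A$, take a maximal disjoint family $(U_i)$ of nonempty open sets with each $A\cap U_i$ meager, and let $O=\bigcup_iU_i$. Write $A\cap U_i=\bigcup_{k\in\mathbb N}N_{ik}$ with each $N_{ik}$ nowhere dense. For each $k$, the set $\bigcup_iN_{ik}$ is nowhere dense. Indeed, if it were dense in a nonempty open set $W$, then $W$ would meet some $U_i$, and $N_{ik}$ would be dense in $W\cap U_i$. Hence $A\cap O$ is meager, that is, $[A]\le[X\setminus O]$.

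Suppose also that $[A]\le[X\setminus V]$ with $V$ open. Then $A\cap V$ is meager, so maximality forces $V\setminus\overline O=\varnothing$. Thus $[V]\le[\overline O]=[O]$, and $[X\setminus O]\le[X\setminus V]$. This proves that $\mathbf c[A]=[X\setminus O]$.

If $A$ is nowhere meager, then $O=\varnothing$, so $\mathbf c[A]=1$. ∎

## 4. Proof of Theorem 1

**Soundness.** By definition, $\mathbf c$ is monotone, satisfies $a\le\mathbf c\,a$, and fixes every element of $\mathcal C$. In particular it fixes $0$, $\mathbf c\,a$, $-\mathbf c\,a$ and $\mathbf c\,a\vee\mathbf c\,b$. These facts validate the listed axioms and rules. If all members of a finite set $\Delta$ have value $1$, then so does $\Box\bigwedge\Delta$. Hence $\Gamma\vdash\varphi$ implies $\Gamma\models\varphi$.

**Completeness.** Suppose $\Gamma\nvdash\varphi$. Then $\{\Box\gamma:\gamma\in\Gamma\}\cup\{\neg\varphi\}$ is consistent, meaning that S5 refutes no finite conjunction of its members. Extend it to a maximal consistent set $w$.

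Let $\Sigma$ consist of the members of $w$ of the form $\Diamond\chi$ or $\neg\Diamond\chi$. Let $W$ be the set of maximal consistent sets containing $\Sigma$. Every $v\in W$ contains the same formulas $\Diamond\chi$ as $w$. It also contains each $\gamma\in\Gamma$, since $\Box\gamma\in\Sigma$. We claim that
$$\Diamond\psi\in w\iff\psi\in v\text{ for some }v\in W.\tag{1}$$

The implication from right to left follows from $\psi\to\Diamond\psi$. Conversely, suppose no $v\in W$ contains $\psi$. Then S5 proves $\sigma\to\neg\psi$, and hence $\Box\sigma\to\Box\neg\psi$, for some finite conjunction $\sigma$ of members of $\Sigma$. By its last two axioms, S5 also proves $\sigma\to\Box\sigma$. Thus $\Box\neg\psi\in w$, and $\Diamond\psi\notin w$. This proves (1).

There are at most $\mathfrak c$ formulas. So we can choose $v_r\in W$ for $r\in\mathbb R$, allowing repetitions, such that $v_0=w$ and each $\Diamond\psi\in w$ has a witness for (1) among the $v_r$. With the partition from Lemma 2, define
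$$\|\psi\|=\Big[\bigcup\{A_r:\psi\in v_r\}\Big].\tag{2}$$

This map respects $\neg$ and $\wedge$, because the $v_r$ are maximal consistent and the $A_r$ partition $X$. It also respects $\Diamond$:

- If $\Diamond\psi\in w$, then $\|\Diamond\psi\|=1$. Also $\|\psi\|\ge[A_r]$ for some $r$, so $\mathbf c\|\psi\|=1$ by Lemma 3.
- If $\Diamond\psi\notin w$, then no $v_r$ contains $\Diamond\psi$ or $\psi$. So $\|\Diamond\psi\|=0=\mathbf c\|\psi\|$.

Thus (2) is a valuation. It gives value $1$ to every member of $\Gamma$, while $\|\neg\varphi\|\ge[A_0]\ne0$. Hence $\Gamma\not\models\varphi$. ∎

## 5. The companion results

This section is not needed for Theorem 1. It applies the same construction to the other logics treated in [1].

For $n\ge1$, the logic $\mathsf{S5}_n$ is S5 plus the axiom
$$\mathrm{Alt}_n:\qquad\bigwedge_{j=0}^n\Diamond p_j\to\bigvee_{0\le j<k\le n}\Diamond(p_j\wedge p_k).$$
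These are exactly the consistent proper extensions of S5 [7].

The logic S5U has a further operator $\forall$, which obeys the S5 laws for a box and the axiom $\forall p\to\Box p$. A valuation gives $\forall\psi$ the value $1$ if $\|\psi\|=1$, and $0$ otherwise. In the definition of $\vdash$, the formula $\Box\bigwedge\Delta$ is replaced by $\forall\bigwedge\Delta$.

**Theorem 4.** *Let $X$ be a nonempty crowded completely metrizable space.*

1. *For each $n\ge1$, $\mathsf{S5}_n$ is sound and strongly complete for a subalgebra of $\mathbf{Baire}(X)$ containing $\mathcal C$.*
2. *With countably many variables, S5U is sound and strongly complete for $\mathbf{Baire}(X)$.*

*Proof.* Both parts use the identity
$$\mathbf c(u\wedge[A])=u\qquad(u\in\mathcal C,\ A\text{ nowhere meager}).\tag{3}$$
To prove it, suppose $u\wedge[A]\le u'\in\mathcal C$. Then $[A]\le-u\vee u'\in\mathcal C$, so $-u\vee u'=1$ and $u\le u'$.

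*Part 1.* Merge the sets $A_r$ into a partition $E_1,\dots,E_n$ of $X$ into nowhere meager sets. Let
$$B_n=\Big\{\bigvee_{i=1}^n(u_i\wedge[E_i]):u_1,\dots,u_n\in\mathcal C\Big\}.$$
Boolean operations act coordinatewise on the $u_i$. By (3), $\mathbf c$ sends the displayed element to $\bigvee_iu_i$. So $B_n$ is a subalgebra containing $\mathcal C$.

If $\|p_j\|$ has coordinates $u_{ji}$, then $\mathrm{Alt}_n$ says that
$$\bigwedge_{j=0}^n\bigvee_{i=1}^nu_{ji}\le\bigvee_{j<k}\bigvee_{i=1}^n(u_{ji}\wedge u_{ki}).$$
This follows from distributivity and the pigeonhole principle, and soundness follows.

For completeness, repeat Section 4 with $\mathsf{S5}_n$-consistent sets. Now $|W|\le n$. Otherwise $n+1$ distinct members of $W$ would contain pairwise contradictory formulas $\psi_0,\dots,\psi_n$. All the $\Diamond\psi_j$ would then lie in $w$, contradicting $\mathrm{Alt}_n$. List $W$ as $v_1,\dots,v_n$, allowing repetitions, and use the sets $E_i$ in (2). The resulting countermodel takes values in $B_n$.

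*Part 2.* The laws for $\forall$ are immediate from its interpretation, so S5U is sound.

If $\Gamma\nvdash\varphi$, extend $\{\forall\gamma:\gamma\in\Gamma\}\cup\{\neg\varphi\}$ to a maximal consistent set $w$. Apply the proof of (1) with $\forall$ in place of $\Box$. Since the language is countable, we obtain maximal consistent sets $w_j$ for $j\in\mathbb Z$ such that:

- $w_0=w$, and every $w_j$ contains the same formulas $\forall\chi$ as $w$;
- if $\forall\psi\notin w$, then $\psi\notin w_j$ for some $j$.

For each $w_j$, choose a family $(v_{jr})_{r\in\mathbb R}$ as in Section 4, with $v_{j0}=w_j$. This time, also put into $\Sigma$ the members of $w_j$ of the form $\forall\chi$ or $\neg\forall\chi$. The proof of (1) still works, since such a formula $\sigma$ implies $\forall\sigma$ and hence $\Box\sigma$.

Let $X_j$ be the union of the level-1 nodes labeled $j$. These sets are nonempty, open and disjoint, and their union is dense. So the non-meager sets $X_j\cap A_r$ partition a comeager set. Define
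$$\|\psi\|=\Big[\bigcup\{X_j\cap A_r:\psi\in v_{jr}\}\Big].$$
This respects $\neg$ and $\wedge$ as before.

For $\Diamond$, let $J=\{j:\Diamond\psi\in w_j\}$. Then $\|\Diamond\psi\|=[\bigcup_{j\in J}X_j]$ belongs to $\mathcal C$ and lies above $\|\psi\|$. By (3), $\mathbf c\|\psi\|\ge[X_j]$ for every $j\in J$. Since $J$ is countable, $\mathbf c\|\psi\|=\|\Diamond\psi\|$.

For $\forall$, if $\forall\psi\in w$, then every $v_{jr}$ contains $\forall\psi$ and $\psi$, so both have value $1$. Otherwise $\|\forall\psi\|=0$, and some $v_{j0}$ omits $\psi$, so $\|\psi\|\ne1$.

We therefore have a valuation. It gives value $1$ to all of $\Gamma$, and $\|\neg\varphi\|\ge[X_0\cap A_0]\ne0$. ∎
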